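\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{A Short Proof of the Implicit Euler-Lagrange Equations\\
for Lagrange-Dirac Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note gives a short proof of the theorem of Vankerschaver, Yoshimura and
Marsden that the canonical multi-Dirac structure on the Pontryagin bundle
encodes the implicit Euler-Lagrange equations of a first-order field theory,
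together with the constancy of the generalized energy. The original proof
expands the contraction of a multivector with the multisymplectic form and then
reduces a set of quadratic equations. We instead test the field equation on a
basis that contains the factors of the multivector. Each equation of the theorem
then appears directly in its final form, so both steps are avoided. The proof is
pointwise, allows degenerate Lagrangians and includes the converse. It also
gives the link with the Hamilton-Pontryagin principle and the equations for
affine nonholonomic constraints.
\end{abstract}

\tableofcontents

\section{Introduction}

We first recall the theorem and the way it has been proved, and then explain
which parts of that proof can be removed.

\paragraph{Dirac Structures in Mechanics and Field Theory.}

The Dirac structures of \cite{Co1990} were used by \cite{YoMa2006} to describe
mechanical systems with degenerate Lagrangians and constraints. For field
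theories, \cite{VYM2010} introduced a graded version, called a
{\it multi-Dirac structure}. Their central result, Theorem~5.2 of that paper,
concerns the graph of the canonical $(n+2)$-form $\Omega_M$ on the Pontryagin
bundle. It states that, for a normalized decomposable $(n+1)$-multivector field
$\cX$, the Lagrange-Dirac equation
\begin{equation} \label{intro}
  \bi_{\cX}\Omega_M = (-1)^{n+2}\,\bd E
\end{equation}
yields the implicit Euler-Lagrange equations and the constancy of the
generalized energy $E$. This is the theorem that we reprove. The integrability
of multi-Dirac structures is a separate question which plays no part in it; for
that subject see \cite{VYL2011} and \cite{Za2012}.

\paragraph{Existing Proofs.}

The proof of \cite{VYM2010} has two steps. First, $\bi_{\cX}\Omega_M$ is
expanded in coordinates. This is done in an appendix, using left and right
interior products, their Leibniz rules, and sign formulas for $\cX$ with one or
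two factors deleted. Second, the $dx^\mu$-components of \eqref{intro}, which
are quadratic in the coefficients of $\cX$, are combined with the other
components until they become the derivatives of $E$. The revised account of
\cite{VYL2012} follows the same route.

The Hamiltonian counterpart of \eqref{intro} has been studied by
\cite{HeKo2000}, \cite{PaRo2001} and \cite{ELMR2007}, among others, and
comparison of coordinate components is the usual method there as well. A recent
instance is the multicontact extension of \cite{LIRRV2026}. In \cite{HeKo2000},
the equations in the $dx^\mu$-directions are obtained from the divergence of the
stress-energy tensor.

\paragraph{An Adapted Basis.}

Comparing coordinate components means evaluating \eqref{intro} on the coordinate
vectors. All of the labor is caused by the vectors $\partial/\partial x^\mu$,
and we replace them by the factors of $\cX$. On these, the left-hand side of
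\eqref{intro} is zero by skew-symmetry, while the right-hand side is, up to
sign, already a derivative of $E$. The other coordinate vectors are vertical,
and their contractions with $\Omega_M$ can be read off, because the differential
of each fiber coordinate enters $\Omega_M$ in a single displayed term or not at
all. Thus $\bi_{\cX}\Omega_M$ is never expanded, and the quadratic equations
never arise.

\paragraph{Origin of the Ingredients.}

The ingredients are classical. Splitting a test vector into a vertical part and
a part tangent to a section is a standard device in the Hamilton-Cartan
formalism (see \cite{GoSt1973} and \cite{GIMM1997}). Testing on vertical
coordinate vectors is the usual way to obtain field equations for sections in
the unified formalism of \cite{ELMMR2004}. That \eqref{intro} conserves $E$ by
skew-symmetry is Theorem~5.3 of \cite{VYM2010}, where it comes after the main
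theorem and is not used to prove it. The closest earlier treatment known to us
is that of \citet[\S1.1]{He2011}. For an invertible Legendre transformation, he
writes the Hamiltonian equation in terms of a test vector and states the
corresponding equivalence, leaving the verification to the reader. Our
contribution is only the proof: we show that these observations, taken in the
right order, replace both steps of the computation described above.

\paragraph{Layout of the Paper.}

Notation is fixed in \S\ref{sec:geometry}, and the theorem is stated and proved
in \S\ref{sec:ld}. In \S\ref{sec:hp} and \S\ref{sec:nh} we deduce the relation
with the Hamilton-Pontryagin principle and the nonholonomic equations. We
conclude in \S\ref{sec:concl} by comparing the proof with the coordinate
computation.

\section{The Geometry of the Pontryagin Bundle}
\label{sec:geometry}

This section collects the definitions that enter the theorem, in the notation of
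\cite{VYM2010}. Repeated indices are summed.

\paragraph{Canonical Forms and the Generalized Energy.}

Let $Y \to X$ be a fiber bundle over an $(n+1)$-dimensional manifold with volume
form $\eta$. We use bundle coordinates $(x^\mu, y^A)$ in which
$\eta = dx^1 \wedge \cdots \wedge dx^{n+1}$, and we omit pullbacks along bundle
projections from the notation. The forms
$d^n x_\mu := \bi_{\partial/\partial x^\mu}\eta$ satisfy
$dx^\nu \wedge d^n x_\mu = \delta^\nu_\mu\, \eta$.

The {\bfi Pontryagin bundle} is $M = J^1Y \times_Y Z$, where $Z$ is the affine
dual of the jet bundle $J^1Y$. It has coordinates
$(x^\mu, y^A, v^A_\mu, p_A^\mu, p)$ and carries the canonical forms
$\Theta_M = p_A^\mu\, dy^A \wedge d^n x_\mu + p\,\eta$ and
\begin{equation} \label{omega}
  \Omega_M = -\bd\Theta_M
           = dy^A \wedge dp_A^\mu \wedge d^n x_\mu - dp \wedge \eta .
\end{equation}
A Lagrangian is an arbitrary smooth function $L$ on $J^1Y$. Its
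{\bfi generalized energy} is the function on $M$ given by
\begin{equation} \label{energy}
  E = p + p_A^\mu v^A_\mu - L(x, y, v).
\end{equation}

\paragraph{Multivectors and Integral Sections.}

A decomposable $(n+1)$-vector $\cX$ at a point of $M$ is {\bfi normalized} if
$\eta(\cX) = 1$. The forms $dx^\mu$ then restrict to a basis of covectors on the
plane of $\cX$, and the dual basis gives a factorization
\begin{equation} \label{factors}
  \cX = \cX_1 \wedge \cdots \wedge \cX_{n+1},
  \qquad dx^\nu(\cX_\mu) = \delta^\nu_\mu .
\end{equation}
We write $\cX_\mu(f) := \bd f(\cX_\mu)$. The contraction of $\cX$ with
$\Omega_M$ is the covector
\[
  (\bi_{\cX}\Omega_M)(w) := \Omega_M(\cX_1, \ldots, \cX_{n+1}, w).
\]

We allow fields of such multivectors to be defined on any subset of $M$. A local
section $\psi$ of $M \to X$ with image in that subset is an
{\bfi integral section} of $\cX$ if
\begin{equation} \label{integral}
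  \frac{\partial (f \circ \psi)}{\partial x^\mu} = \cX_\mu(f) \circ \psi
  \qquad \text{for } f = y^A,\ p_A^\nu,\ p .
\end{equation}
As in the original theorem, nothing is required for $f = v^A_\nu$. Every section
is an integral section of its {\bfi tangent multivector}, whose factors are
$T\psi(\partial/\partial x^\mu)$.

\section{Lagrange-Dirac Field Theories}
\label{sec:ld}

The {\bfi canonical multi-Dirac structure} on $M$ is the sequence of graphs
\[
  D_r = \{ (\cX, \bi_{\cX}\Omega_M) \mid \cX \in \Lambda^r TM \},
  \qquad r = 1, \ldots, n+1 .
\]
The dynamics is formulated with the last of them.

\begin{definition}
A normalized decomposable $(n+1)$-vector $\cX$ satisfies the
{\bfi Lagrange-Dirac equation} if $(\cX, (-1)^{n+2}\bd E) \in D_{n+1}$, that is,
if
\begin{equation} \label{LD}
  \bi_{\cX}\Omega_M = (-1)^{n+2}\,\bd E .
\end{equation}
\end{definition}

Theorem~5.2 of \cite{VYM2010} is part (b) below for {\it partial} multivector
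fields, that is, those with $\cX_\mu(v^A_\nu) = 0$. We will not need this
restriction.

\begin{theorem} \label{thm:main}
Let $L$ be a Lagrangian, possibly degenerate, and let $\cX$ be a normalized
decomposable $(n+1)$-multivector field.
\begin{itemize}
\item[(a)] Equation \eqref{LD} holds at a point if and only if, at that point,
\begin{equation} \label{pointwise}
  \cX_\mu(p_A^\mu) = \frac{\partial L}{\partial y^A}, \qquad
  \cX_\mu(y^A) = v^A_\mu, \qquad
  p_A^\mu = \frac{\partial L}{\partial v^A_\mu}, \qquad
  \cX_\mu(E) = 0 .
\end{equation}
\item[(b)] Equation \eqref{LD} holds along an integral section $\psi$ of $\cX$
if and only if $\psi$ satisfies the {\bfi implicit Euler-Lagrange equations}
\begin{equation} \label{EL}
  \frac{\partial p_A^\mu}{\partial x^\mu} = \frac{\partial L}{\partial y^A},
  \qquad
  \frac{\partial y^A}{\partial x^\mu} = v^A_\mu, \qquad
  p_A^\mu = \frac{\partial L}{\partial v^A_\mu},
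\end{equation}
together with
\begin{equation} \label{cons}
  \frac{\partial}{\partial x^\mu}
  \big( (p + p_A^\nu v^A_\nu - L) \circ \psi \big) = 0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Equation \eqref{LD} says that the covector
$R := \bd E - (-1)^n\, \bi_{\cX}\Omega_M$ is zero. Moving $w$ past the $n+1$
factors of $\cX$ gives
\begin{equation} \label{R}
  R(w) = \bd E(w) + (\bi_w \Omega_M)(\cX_1, \ldots, \cX_{n+1}).
\end{equation}
By \eqref{factors}, the $\cX_\mu$ and the vertical coordinate vectors form a
basis of the tangent space of $M$. We evaluate $R$ on this basis.

For $w = \cX_\mu$, the form $\Omega_M$ has a repeated argument, so that
\begin{equation} \label{tangent}
  R(\cX_\mu) = \cX_\mu(E).
\end{equation}
On the plane of $\cX$ we have $\bd f = \cX_\nu(f)\, dx^\nu$ for every function
$f$, and therefore $(\bd f \wedge d^n x_\mu)(\cX) = \cX_\mu(f)$. The remaining
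values of $R$ can now be read off from \eqref{omega} and \eqref{energy}:
\begin{equation} \label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
  w & \bi_w\Omega_M & \bd E(w) & R(w) \\ \hline
  \partial/\partial y^A
    & dp_A^\mu \wedge d^n x_\mu
    & -\partial L/\partial y^A
    & \cX_\mu(p_A^\mu) - \partial L/\partial y^A \\
  \partial/\partial p_A^\mu
    & -dy^A \wedge d^n x_\mu
    & v^A_\mu
    & v^A_\mu - \cX_\mu(y^A) \\
  \partial/\partial v^A_\mu
    & 0
    & p_A^\mu - \partial L/\partial v^A_\mu
    & p_A^\mu - \partial L/\partial v^A_\mu \\
  \partial/\partial p
    & -\eta
    & 1
    & 0
\end{array}
\end{equation}
Hence $R = 0$ is equivalent to \eqref{pointwise}, which proves (a).

Along an integral section, \eqref{integral} turns the first three equations of
\eqref{pointwise} into \eqref{EL}. It also shows that
$T\psi(\partial/\partial x^\mu) - \cX_\mu$ is a combination of the vectors
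$\partial/\partial v^A_\nu$, on which $\bd E$ vanishes once the third equation
holds. Given that equation, $\cX_\mu(E) = 0$ is therefore the same as
\eqref{cons}. This proves (b).
\end{proof}

The last equation of \eqref{pointwise} is the energy conservation law of
\citet[Theorem~5.3]{VYM2010}, which thus needs no separate argument. Note also
that every solution of \eqref{EL} and \eqref{cons} is an integral section of a
solution of \eqref{LD} defined along it, namely its tangent multivector.

\section{Relation with the Hamilton-Pontryagin Principle}
\label{sec:hp}

The vertical part of $R$ has a variational meaning. The
{\bfi Hamilton-Pontryagin action} of a section $\psi$ of $M \to X$ is
\[
  S(\psi) = \int \psi^\ast (\Theta_M - E\eta).
\]
We call $\psi$ {\bfi critical} if $S$ is stationary under the flow of every
vertical vector field $\cV$ with compact support over the interior of $X$. Here
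the integral is taken over a relatively compact open set containing the
projection of that support.

\begin{corollary}
A section $\psi$ is critical if and only if it satisfies \eqref{EL}. Its tangent
multivector satisfies the Lagrange-Dirac equation if and only if $\psi$ is
critical and $E \circ \psi$ is locally constant.
\end{corollary}

\begin{proof}
Form $R$ with the tangent multivector of $\psi$. Cartan's formula and Stokes'
theorem, followed by $\bi_{\cV}\eta = 0$ and \eqref{R}, give
\[
  \delta S = -\int \psi^\ast \bi_{\cV} (\Omega_M + \bd E \wedge \eta)
           = -\int R(\cV \circ \psi)\, \eta .
\]
So $\psi$ is critical exactly when $R$ vanishes on vertical vectors, and by
\eqref{table} this is \eqref{EL}. The second statement now follows from
Theorem~\ref{thm:main}(b).
\end{proof}

The coordinate $p$ does not occur in \eqref{EL}. For a critical section we can
therefore arrange that $E \circ \psi = 0$ by changing $p$ alone. Then
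$p_A^\mu = \partial L/\partial v^A_\mu$ and $p = L - p_A^\mu v^A_\mu$, which is
the covariant Legendre transformation.

\section{Field Theories with Nonholonomic Constraints}
\label{sec:nh}

The same basis handles affine constraints. Consider a distribution on $Y$ whose
annihilator is locally spanned by one-forms
\[
  \varphi^\alpha = A^\alpha_A(x,y)\, dy^A + A^\alpha_\mu(x,y)\, dx^\mu,
  \qquad \alpha = 1, \ldots, k,
\]
where the matrix $(A^\alpha_A)$ has rank $k$. Let $\Delta_M \subset TM$ be the
common kernel of their pullbacks to $M$, and let $\Delta_M^\circ$ be its
annihilator. The {\bfi nonholonomic Lagrange-Dirac equations} for a normalized
decomposable $\cX$ are
\begin{equation} \label{NH}
  \cX \in \Lambda^{n+1}\Delta_M, \qquad
  \bi_{\cX}\Omega_M - (-1)^{n+2}\,\bd E \in \Delta_M^\circ .
\end{equation}
The next statement contains Theorem~6.3 of \cite{VYM2010}.

\begin{corollary}
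Equations \eqref{NH} hold along an integral section $\psi$ of $\cX$ if and only
if $\psi$ satisfies \eqref{cons} and, for some multipliers $\lambda_\alpha$,
\[
  \frac{\partial p_A^\mu}{\partial x^\mu} - \frac{\partial L}{\partial y^A}
    = \lambda_\alpha A^\alpha_A, \qquad
  \frac{\partial y^A}{\partial x^\mu} = v^A_\mu, \qquad
  p_A^\mu = \frac{\partial L}{\partial v^A_\mu}, \qquad
  A^\alpha_A v^A_\mu + A^\alpha_\mu = 0 .
\]
\end{corollary}

\begin{proof}
A nonzero decomposable $(n+1)$-vector lies in $\Lambda^{n+1}\Delta_M$ exactly
when its factors lie in $\Delta_M$. Thus \eqref{NH} says that
\[
  \varphi^\alpha(\cX_\mu) = A^\alpha_A\, \cX_\mu(y^A) + A^\alpha_\mu = 0
  \qquad \text{and} \qquad R = \lambda_\alpha \varphi^\alpha
\]
for some $\lambda_\alpha$. Under the first condition,
$\lambda_\alpha\varphi^\alpha$ takes the value $\lambda_\alpha A^\alpha_A$ on
$\partial/\partial y^A$ and vanishes on the rest of our basis. By
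\eqref{tangent} and \eqref{table}, the second condition is then
\eqref{pointwise} with $\lambda_\alpha A^\alpha_A$ added to the right-hand side
of its first equation. Given $\cX_\mu(y^A) = v^A_\mu$, the first condition is
the affine constraint. The passage to integral sections is the same as in
Theorem~\ref{thm:main}(b).
\end{proof}

\section{Conclusions}
\label{sec:concl}

In the adapted basis, the Lagrange-Dirac equation separates into two parts. Its
vertical part is the Hamilton-Pontryagin principle, and its part along $\cX$ is
the constancy of $E$.

This also accounts for the length of the coordinate proof. Writing $u^a$ for all
the fiber coordinates of $M \to X$, we have
$\partial/\partial x^\mu = \cX_\mu - \cX_\mu(u^a)\,\partial/\partial u^a$, and
hence
\[
  R\left( \frac{\partial}{\partial x^\mu} \right)
  = \cX_\mu(E) - \cX_\mu(u^a)\, R\left( \frac{\partial}{\partial u^a} \right).
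\]
The quadratic equations of \cite{VYM2010} express the vanishing of this
combination. The first step of their proof computes it, and the second step
removes the sum over $a$ again. Testing on $\cX_\mu$ makes both unnecessary.

For readers comparing formulas, the first row of \eqref{table} shows that the
coefficient of $dy^A$ in $(-1)^n\,\bi_{\cX}\Omega_M$ is $-\cX_\mu(p_A^\mu)$. It
is printed with the opposite sign in the intermediate formula of \cite{VYM2010}
and \cite{VYL2012}. The field equations stated in those papers agree with
\eqref{EL} and \eqref{cons}.

\end{document}
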